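\documentclass[prl,twocolumn,a4paper]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Location of the marginal stability point of hexagonal eutectic solidification patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the marginal stability point toward which curved isotherms drive hexagonal eutectic patterns. At low solidification rate, the three-dimensional growth problem reduces to a curvature flow of the rod contours with a Coulomb interaction. A stability analysis over the whole Brillouin zone gives the threshold for rod elongation, the first stage of rod splitting, as an explicit expansion in the volume fraction $\eta$. In units of the minimum-undercooling spacing, and up to an explicit material factor, it is $\sqrt3$ for $\eta\to0$ and about 1.2 for $\eta=0.24$. In dilute arrays the bifurcation is subcritical, and it is controlled by the rod radius, which is nearly uniform even in a disordered pattern. If unstable rods split, as is observed, the mean spacing is locked to the threshold, with an offset that we calculate.
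\end{abstract}

\maketitle

A nonfaceted binary eutectic solidified at a rate $V$ in a thermal gradient $G$ forms a hexagonal array of rods when one solid phase has a small volume fraction $\eta$. The Jackson-Hunt theory \cite{JH} provides steady patterns for a continuum of spacings $\lambda$ and a minimum-undercooling spacing $\lambda_m\propto V^{-1/2}$, but does not say which spacing is reached at long times. Two lines of work bear on this question. On the one hand, Perrut {\it et al.} \cite{Perrut08} showed that a slight bulge of the isotherms stretches the pattern until rods split. The mean spacing $\bar\lambda$ then settles near a marginal stability point, as Langer had anticipated \cite{Langer}. They found $\bar\lambda=(1.03\pm0.04)\lambda_m$ in succinonitrile-(D)camphor (SCN-DC). On the other hand, the stability limit has been measured \cite{Perrut13} and located by phase-field simulation, near $1.3\lambda_m$ for $\eta=0.3$ \cite{Parisi} and $1.5\lambda_m$ for $\eta=0.105$ \cite{Serefoglu}. Ref.~\cite{Parisi} also proposes an empirical rule for it. To our knowledge, it has not been derived from the growth equations. It is thus not known why the selected spacing is close to $\lambda_m$, nor how a local instability fixes the mean spacing of a disordered pattern.

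In this Letter, we address these questions in the limit of slow growth, or equivalently of large $G$, which was introduced for two-dimensional lamellar growth in Ref.~\cite{Brattkus}. We find that round rods lose stability at a spacing $\lambda_c$ given by
\begin{equation}
\frac{\lambda_c^2}{\lambda_m^2}=3\rho^2\,
\frac{1-1.303\,\eta^{1/2}+0.235\,\eta^{3/2}}{1-1.881\,\eta^{3/2}}+O(\eta^{5/2}),
\label{main}
\end{equation}
where $\rho$ is a material factor given below. We then calculate how disorder and the curvature of the isotherms shift this point. The results are obtained by asymptotic expansion, and are not convergence theorems. One ingredient is not derived: we take from experiment that an unstable rod ends up as two rods. It is used only in Eq.~(\ref{band}).

We use the standard one-sided model, with a frozen temperature field, isotropic surface tensions and no interface kinetics. The matrix $\alpha$ and the rods $\beta$ have concentrations $c_\alpha<c_E<c_\beta$, liquidus slopes $m_\alpha<0<m_\beta$, and Gibbs-Thomson coefficients $\Gamma_i$. We write $\Delta C=c_\beta-c_\alpha$ and $\Delta m=m_\beta-m_\alpha$. The liquid has concentration $c$ and diffusivity $D$. The height $\zeta$ of the front above the eutectic isotherm and its curvature $K$ obey
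\begin{equation}
\ell_i^2K=h_i-\zeta,\qquad h_i=m_i(c-c_E)/G,
\label{GT}
\end{equation}
where $\ell_i=(\Gamma_i/G)^{1/2}$. Young's law fixes the contact angles $\theta_\alpha,\theta_\beta\le\pi/2$ that the two interfaces make with the isotherm when the $\alpha\beta$ boundary is normal to it. The rod radius $r$ scales as $V^{-1/2}$, so $\ell/r$ and $rV/D$ both vanish with $V$. We also assume $\Gamma\ll\ell\,|m|\Delta C$, which ensures $|c-c_E|\ll\Delta C$. In this limit $h_i$ varies by only $O(\ell^2/r)$ along the front. The front is therefore flat, $\zeta=h_i$, except for grooves of width $\ell$ along the trijunction lines.

Consider a groove whose trijunction line has a curvature $\kappa$ in the plane of the isotherm ($\kappa>0$ for a convex rod). Let $d=h_i-\zeta$ be the local depth and $\vartheta$ the local slope angle. Then $K=\sin\vartheta\,(\partial\vartheta/\partial d\pm\kappa)$, with the upper sign on the $\beta$ side. The variation of $c$ across the groove is smaller than its variation along the front by a factor $(\ell/r)\ln(r/\ell)$, and we neglect it. Equation (\ref{GT}) integrates to
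\[
d^2/2=\ell_i^2(1-\cos\vartheta)\pm\ell_i^2\kappa\int_0^d\sin\vartheta\;{\rm d}d' .
\]
For $\kappa=0$ this is the classical profile $d=2\ell_i\sin(\vartheta/2)$ \cite{Bolling}. Inserting it in the integral, we obtain the depth at which the angle reaches $\theta$:
\begin{gather*}
d_i=2\ell_i\sin(\theta/2)\pm\ell_i^2\kappa f(\theta),\\
f(\theta)=\frac{2\,[1-\cos^3(\theta/2)]}{3\sin(\theta/2)} .
\end{gather*}
If the $\alpha\beta$ boundary leans toward the matrix by a small angle $\varphi$, the trijunction rotates rigidly, and the angles become $\theta_\beta+\varphi$ and $\theta_\alpha-\varphi$. The two interfaces meet when $d_\beta-d_\alpha=h_\beta-h_\alpha$, that is,
\begin{equation}
G\ell_*\varphi=\Delta m\,c-(\Gamma_\alpha f_\alpha+\Gamma_\beta f_\beta)\kappa+{\rm const},
\label{tilt}
\end{equation}
with $f_i=f(\theta_i)$ and $\ell_*=\sum_i\ell_i\cos(\theta_i/2)$. Since the solid is frozen, the rod contour moves along its outward normal ${\bf n}$ at the speed $V\varphi$.

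Outside the grooves, the diffusion problem is that of a plane front. Let $\chi({\bf x})$ equal 1 on the rods and 0 on the matrix. For wave numbers $k\gg V/D$, solute conservation gives $c_k=-(V\Delta C/Dk)\chi_k$. Hence $c=\bar c-(V\Delta C/2\pi D)\Phi$, with
\[
\Phi({\bf x})=\int\frac{\chi({\bf x}')-\eta}{|{\bf x}-{\bf x}'|}\,{\rm d}^2x' .
\]
As usual \cite{JH}, $\bar c$ adjusts so that the mean of $\chi$ keeps its lever-rule value $\eta$. If the isotherm bulges along ${\bf y}$ with a large radius $R$, Eq.~(\ref{tilt}) holds in the frame of the local isotherm. This adds the drift $V_d=V(y-y_o)/R$ observed in Ref.~\cite{Perrut08}, where $y_o$ is the apex of the bulge. The normal velocity of the contours is thus
\begin{equation}
v=M(\mu-a^2\kappa-\Phi)+V_d\,n_y ,
\label{flow}
\end{equation}
where $\mu(t)$ enforces the lever rule, and
\[
a^2=\frac{2\pi D(\Gamma_\alpha f_\alpha+\Gamma_\beta f_\beta)}{V\Delta C\,\Delta m},\qquad
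M=\frac{V^2\Delta C\,\Delta m}{2\pi DG\ell_*}.
\]
Without the drift, Eq.~(\ref{flow}) is the gradient flow, at fixed rod area, of
\[
F=a^2\times{\rm perimeter}+\frac12\int(\chi-\eta)\Phi\,{\rm d}^2x .
\]
This is the energy of flat charged domains in a neutralizing background \cite{Coulomb}. A qualitative likeness to such systems was noted in Ref.~\cite{Parisi}.

We first express $\lambda_m$ in the same terms. Let $\xi=r/\lambda=(\sqrt3\,\eta/2\pi)^{1/2}$. We need the sums $Z_s=\sum_{{\bf X}\ne0}(\lambda/X)^s$ over the triangular lattice: $Z_3=11.0342$ and, with the background subtracted, $Z_1=-4.2134$ \cite{Bonsall}. The mean potential of a disk on itself is $16r/3$. For two distinct disks, averaging over both replaces $1/X$ by $(1+r^2\nabla^2/4+\dots)X^{-1}$, and $\nabla^2X^{-1}=X^{-3}$. The mean of $\Phi$ over a rod is therefore $16rP/3$, with
\[
P=1+\frac{3\pi}{16}\Big(Z_1\xi+\frac{Z_3}{4}\xi^3\Big)+O(\xi^5).
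\]
The mean curvatures of the $\beta$ and $\alpha$ interfaces are $2\sin\theta_\beta/r$ and $2\eta\sin\theta_\alpha/[(1-\eta)r]$. Averaging Eq.~(\ref{GT}) over each phase and eliminating $\bar c$ gives the Jackson-Hunt undercooling. It is proportional to $16rP/3+4a_m^2/r$, with
\[
a_m^2=\frac{\pi D}{V\Delta C}\Big[\frac{(1-\eta)\Gamma_\beta\sin\theta_\beta}{m_\beta}
+\frac{\eta\,\Gamma_\alpha\sin\theta_\alpha}{|m_\alpha|}\Big].
\]
Its minimum lies at
\begin{equation}
r_m^2=3a_m^2/4P .
\label{rm}
\end{equation}
The factor in Eq.~(\ref{main}) is $\rho=a/a_m$, which is independent of $V$ and $G$. For an alloy with equal $|m_i|$, $\Gamma_i$ and $\theta_i$, one has $\rho^2=2f/\sin\theta=\frac23[1+1/(C+C^2)]$, where $C=\cos(\theta/2)$. In that case $1\le\rho<1.11$.

When do round rods become unstable? We set $V_d=0$ for the moment. Using $\partial_n\Phi=-\oint{\bf n}\cdot{\bf n}'\,{\rm d}s'/|{\bf x}-{\bf x}'|$, we find that a normal displacement $w$ of steady contours obeys $\partial_tw=-MLw$, up to the area constraint, with
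\[
Lw=-a^2(w''+\kappa^2w)+\oint\frac{w({\bf x}')-{\bf n}\cdot{\bf n}'\,w({\bf x})}{|{\bf x}-{\bf x}'|}\,{\rm d}s' .
\]
Here $w''$ is the second derivative along the contour. Since $L$ is symmetric, there is no oscillatory instability in this limit. For an isolated disk the eigenfunctions are $e^{in\psi}$, where $\psi$ is the polar angle. The identity
\[
\int_0^{2\pi}\frac{\cos j\psi-\cos(j-1)\psi}{2\sin(\psi/2)}\,{\rm d}\psi=-\frac{4}{2j-1}
\]
gives the eigenvalues $\Lambda_0=4-a^2/r^2$, $\Lambda_1=0$, and
\begin{equation}
\Lambda_n=(n^2-1)\frac{a^2}{r^2}-\sum_{j=2}^n\frac{4}{2j-1}\qquad(n\ge2).
\label{disk}
\end{equation}
Thus $\Lambda_0>0$ for $r>a/2$, and $\Lambda_2$ changes sign at $r=3a/2$. The latter is the known elongation threshold of a single charged disk \cite{KM}. For $n\ge3$ and $r<2a$, we have $\Lambda_n-\Lambda_2\ge(n-2)[(n+2)a^2/r^2-4/5]>0$.

In the array, the potential $\Phi_e$ of the other rods has sixfold symmetry. Its anisotropic part deforms a rod by a relative amount $O(\xi^7)$, which is negligible. Its isotropic part adds to $L$ the constant
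\[
U=\partial_n\Phi_e=\frac{\pi}{2}Z_3\xi^3+O(\xi^5),
\]
since $\partial_n\Phi_e\simeq(r/2)\nabla^2\Phi_e$. For a Bloch wave of wave vector ${\bf k}$, the Ewald decomposition of the kernel is
\begin{equation}
\sum_{\bf X}\frac{e^{i{\bf k}\cdot{\bf X}}}{|{\bf x}-{\bf X}|}
=\frac1{|{\bf x}|}+\frac{2\pi e^{i{\bf k}\cdot{\bf x}}}{Ak}+\frac{H({\bf x}/\lambda,{\bf k}\lambda)}{\lambda}.
\label{ewald}
\end{equation}
Here $A$ is the cell area, and $H$ is analytic for $|{\bf x}|<\lambda$ throughout the Brillouin zone. The middle term is absent at $k=0$. By Taylor expansion, $H$ couples harmonics $n$ and $n'$ at order $\xi^{|n|+|n'|+1}$. The area-preserving mode $w=\cos2\psi$ at $k=0$ therefore has the stiffness $\Lambda_2+U+O(\xi^5)$, and the array is unstable when this is negative.

We now show that no other mode destabilizes the array earlier, to this order, for $r/a$ bounded away from $1/2$ and above it. Write $w=b+{\bf u}\cdot{\bf n}+w_\perp$, where $b$ is a dilatation of the rod, ${\bf u}$ is a translation, and $w_\perp$ contains the harmonics $|n|\ge2$. Put $q=k\lambda$. A rigid translation is a zero mode at $k=0$. Apart from the middle term of Eq.~(\ref{ewald}), the couplings of ${\bf u}$ thus carry an extra factor $q$, and its self-coupling, which is even in ${\bf k}$, carries $q^2$. The middle term contributes $g\,|\langle we^{-i{\bf k}\cdot{\bf x}}\rangle|^2$, where the average is over a contour and $g=4\pi^2r/Ak\propto\xi/q$. In this square, the multipoles beyond the dipole can be dropped at a cost $O(gk^4r^4)=O(\xi^5q^3)$, if $g$ is reduced by a small fixed fraction $\delta$. Altogether,
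\begin{align*}
\langle w^*Lw\rangle\ge{}&[\Lambda_0-O(\xi)]\,|b|^2+\xi^3E_{\bf k}({\bf u})\\
&+(1-\delta)\,g\,|b-ir{\bf k}\cdot{\bf u}/2|^2\\
&+[\Lambda_2+U-O(\xi^5)]\,\|w_\perp\|^2\\
&-O(\xi^3)|b|\,\|w_\perp\|-O(\xi^2q)|b||{\bf u}|\\
&-O(\xi^4q)|{\bf u}|\,\|w_\perp\|-O(\xi^5q^2)|{\bf u}|^2 ,
\end{align*}
where $E_{\bf k}({\bf u})=O(q^2)|{\bf u}|^2$. The sum $\xi^3E_{\bf k}+g|r{\bf k}\cdot{\bf u}/2|^2$ is, up to a positive factor, the harmonic energy of a triangular lattice of point charges with $1/X$ repulsion in a neutralizing background. We use the result of Ref.~\cite{Bonsall} that this energy is positive for all $k\ne0$, and at small $q$ is of order $q$ for longitudinal and $q^2$ for transverse displacements.

The last four terms are bounded by $\delta|b|^2+\delta\xi^3q^2|{\bf u}|^2+O(\xi^5)\|w_\perp\|^2$. Minimizing over $b$ then replaces $g$ by $g/[1+O(g)]$. For $q\ge\xi^{1/2}$, we have $g=O(\xi^{1/2})$. The point-charge energy is then recovered up to a small relative error, and it is positive. For $q\le\xi^{1/2}$, the renormalized $g$ is at least of order $\xi^{1/2}$. The longitudinal stiffness is then at least of order $\xi^{5/2}q^2$, which dominates $\xi^3E_{\bf k}$, while the transverse stiffness remains positive. Stability is thus decided by the coefficient of $\|w_\perp\|^2$ alone. The threshold is $\Lambda_2+U=O(\xi^5)$, or
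\begin{equation}
r_c^2=\frac{9a^2/4}{1-\frac{3\pi}{8}Z_3\xi^3+O(\xi^5)} .
\label{rc}
\end{equation}
At fixed $\eta$, $\lambda_c/\lambda_m=r_c/r_m$, so Eqs.~(\ref{rm}) and (\ref{rc}) give Eq.~(\ref{main}).

Does the instability saturate at a small elongation? We examine this for $\eta\to0$, by the method used for nuclear fission \cite{Bohr}. Take an ellipse with semi-axes $re^{\pm s}$, and let $l(\psi)^2=\cosh2s+\sinh2s\cos2\psi$. Mapping the ellipse onto a disk gives
\begin{gather*}
F=2\pi a^2r\langle l\rangle+\tfrac{8\pi}{3}r^3\langle l^{-1}\rangle,\\
\langle l\rangle\simeq1+\tfrac34s^2+\tfrac1{64}s^4,\qquad
\langle l^{-1}\rangle\simeq1-\tfrac14s^2+\tfrac{11}{192}s^4 .
\end{gather*}
At $r=3a/2$, the quartic term of $F/\pi a^2r$ is $\frac38s^4$. However, the ellipse also drives the fourth harmonic. At the point of its contour with eccentric angle $\psi$,
\[
\kappa=\frac{1}{r\,l(\psi+\pi/2)^3},\qquad
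\Phi=2r\!\int_0^\pi\frac{|\cos(\psi'-\psi)|}{l(\psi')}\,{\rm d}\psi' .
\]
The coefficients of $s^2\cos4\psi$ are $15/4r$ and $-r/5$, respectively. At threshold, that of $a^2\kappa+\Phi$ is therefore $33a^2/10r$. A further displacement $re\cos4\psi$ adds $\frac{33}{10}s^2e+\frac{156}{35}e^2$ to $F/\pi a^2r$, where we used $\Lambda_4=416/105$. Minimizing over $e$, and setting $T=\ln(r/r_c)$, we obtain
\begin{equation}
\frac{F}{\pi a^2r}={\rm const}-3Ts^2-\frac{981}{4160}\,s^4+\dots
\label{landau}
\end{equation}
Exchange of area with other rods can only lower the quartic coefficient further. The bifurcation is thus subcritical: a rod that passes the threshold undergoes a finite change of shape.

We turn to disordered patterns. Consider $N$ dilute rods in a periodic cell, and define $\bar\lambda$ by the area $\sqrt3\,\bar\lambda^2/2$ per rod. Let the centers occupy any nondegenerate local minimum of the point-charge energy, with any number of defects. The remainders below are for a given arrangement, and we do not claim that they are uniform in $N$. Write the potential at rod $j$, due to the other rods and the background, as $-\pi r^2\nu_j/\bar\lambda$. To leading order, the Madelung number $\nu_j$ depends only on the positions of the centers. A disk creates the potential $4r_j$ on its own contour, so Eq.~(\ref{flow}) requires
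\[
a^2/r_j+4r_j-\pi r^2\nu_j/\bar\lambda=\mu ,
\]
with the same $\mu$ for all rods. Near threshold, the derivative of the first two terms is $\Lambda_0=32/9$. With $r=\xi\bar\lambda$, which follows from the lever rule, this gives
\begin{equation}
r_j/r=1+\tfrac{9\pi}{32}\,\xi\,(\nu_j-\bar\nu)+O(\xi^2),
\label{radii}
\end{equation}
where $\bar\nu$ is the mean of the $\nu_j$. The radii are thus nearly equal, even if the local spacings are widely dispersed.

The neighbors of a rod also exert a quadrupolar field, which adds a term $O(\xi^3)s$ to Eq.~(\ref{landau}). The stable branch then ends at a fold, where $s=O(\xi)$ and $T=O(\xi^2)$. The dilatation and translation modes remain stable, the former because $\Lambda_0>0$ and the latter by hypothesis. The largest rod reaches its fold first, at the mean spacing
\begin{equation}
\bar\lambda=\lambda_c\big[1-0.464\,\eta^{1/2}(\nu_{\max}-\bar\nu)+O(\eta)\big].
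\label{onset}
\end{equation}

The drift dilates the cell, so that $\bar\lambda\propto e^{t/\tau}$ with $\tau=2R/V$ \cite{Perrut08}. Any slowly stretched array of round rods therefore reaches the point (\ref{onset}). Suppose now that unstable rods split in two, one at a time. The new rods have radii near $r_c/\sqrt2>a/2$, so they grow to the common size, and each event multiplies $\bar\lambda$ by $(1+1/N)^{-1/2}$. Let $\Delta\nu$ be the largest value of $\nu_{\max}-\bar\nu$ among the arrangements visited. No event can start below the value (\ref{onset}), and no array of round rods is stable above it. After a transient, whatever the initial spacing, we thus have
\begin{equation}
1-0.464\,\eta^{1/2}\Delta\nu-\frac1{2N}\le\frac{\bar\lambda}{\lambda_c}\le1 ,
\label{band}
\end{equation}
up to $O(\eta)$.

How slow must the stretching be? For equal dilute rods, the drift has a component $(r/\tau)\cos2\psi$ along the normal, with $\psi$ measured from ${\bf y}$. Near threshold, $T=t/\tau$ and $\Lambda_2\simeq-8T/3$. The elongation then obeys
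\[
\frac{{\rm d}s}{{\rm d}T}=\frac{Ts}{\epsilon}+1,\qquad \epsilon=\frac{3V}{16MR}\sim\frac{a^2}{\ell R}.
\]
This is a slow passage through an imperfect bifurcation \cite{Erneux}. Past the threshold, $s\simeq(2\pi\epsilon)^{1/2}e^{T^2/2\epsilon}$. The quartic term of Eq.~(\ref{landau}) takes over when $s^2\sim T$. To logarithmic accuracy, the spacing therefore overshoots $\lambda_c$ by the fraction
\begin{equation}
T=\big[(\epsilon/2)\ln(1/\epsilon)\big]^{1/2}.
\label{delay}
\end{equation}
For the conditions of Ref.~\cite{Perrut08} ($a\approx\ell\approx3\,\mu$m, $R\approx3$~mm), this is a few percent. The curvature of the isotherms drives the selection, but has little influence on the selected value.

How much does the threshold depend on the assumption $\ell\ll r$? The opposite limit, $\ell\gg r$, can be solved for one rod ($\eta\to0$) at the eutectic composition, if the contact angles are small. The two solid-liquid tensions are then nearly equal, and the Gibbs-Konovalov relation gives $|m_\alpha|/\Gamma_\alpha\simeq\eta\,m_\beta/\Gamma_\beta$. Equation (\ref{GT}) becomes $\nabla^2\zeta=0$ on the matrix and $\nabla^2\zeta=p+B\Phi$ on the rod, where $p$ is a constant and $B=m_\beta V\Delta C/2\pi D\Gamma_\beta$. The slope jumps by $\Theta=\theta_\alpha+\theta_\beta$ across the contour, and $\varphi=-\partial_n\zeta-\theta_\beta$, with the derivative taken on the rod side. Equation (\ref{rm}) reads $r_m^2=3\Theta/8B$. For a steady disk, $p+16Br/3=-2\theta_\beta/r$, so the source at the edge is $S=p+4Br=-2\theta_\beta/r-4Br/3$.

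A displacement $w\cos n\psi$ changes the inner slope at the contour in three ways. First, matching harmonic functions across the displaced slope jump gives $(n-1)\Theta w/2r$. Second, the unperturbed slope at the new position and the added ring of source give $(S+\theta_\beta/r)w-Sw/2=-2Brw/3$. Third, the potential at a distance $r'$ from the axis changes by $\Phi_1=2\pi rw\int_0^\infty J_n(kr')J_n(kr)\,{\rm d}k$, which gives
\[
\frac B2\int_0^r\Big(\frac{r'}{r}\Big)^{n+1}\Phi_1\,{\rm d}r'=\frac{2Brw}{2n+1}.
\]
Here we used $\int_0^\infty J_nJ_{n+1}\,{\rm d}k/k=2/[\pi(2n+1)]$. Adding the three terms, we obtain the growth rates
\begin{equation}
\omega_n=-\frac{V\Theta}{2r}(n-1)\Big[1-\frac{r^2}{(2n+1)\,r_m^2}\Big],\quad n\ge1 .
\label{weak}
\end{equation}
The translation mode is neutral, as it must be. Elongation is again the first shape instability, now at $\sqrt5\,r_m$. For the same alloy $\rho=1$, so the threshold rises by only 29\% from the strong-gradient to the weak-gradient limit.

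For comparison with earlier work, Eq.~(\ref{main}) gives $\lambda_c/\rho\lambda_m=1.62$, 1.48, 1.37, 1.22 and 1.19 for $\eta=0.01$, 0.05, 0.105, 0.24 and 0.3. For $\rho=1$, the simulated thresholds, about 1.5 at $\eta=0.105$ \cite{Serefoglu} and 1.3 at $\eta=0.3$ \cite{Parisi}, are both some 10\% higher. This is the direction suggested by Eq.~(\ref{weak}). In SCN-DC, $\eta\approx0.24$, and the measured plateau at $1.03\lambda_m$ lies below $1.22\lambda_m$, as Eq.~(\ref{band}) would require for $\rho=1$. These comparisons are only indicative. The ratio $\ell/r$ is about 0.7 in SCN-DC, we have not determined $\rho$ for that alloy, and we have not evaluated the remainder in Eq.~(\ref{main}). Moreover, Eqs.~(\ref{landau})--(\ref{delay}) concern dilute arrays. In denser ones, stable elongated rods \cite{Parisi} and lamellar domains \cite{ISS} can form, so splitting is not the only possible outcome.

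In conclusion, we have derived the marginal stability point of slowly growing rod eutectics from the growth equations, with no adjustable parameter. In dilute arrays it corresponds to a critical rod radius. Diffusion equalizes the radii without equalizing the distances between rods, which explains how a sharply selected mean spacing can coexist with a broad distribution of local spacings. The closeness of the selected spacing to $\lambda_m$ is not a general law. The neighbors of a rod increase $r_m$ at order $\eta^{1/2}$, but $r_c$ only at order $\eta^{3/2}$, which brings the two lengths close together at the usual volume fractions. We predict that slowly solidified eutectics with a smaller rod fraction select a larger spacing, approaching $\sqrt3\,\rho\lambda_m$, and that their rod radii are much less dispersed than their spacings.

\section{Acknowledgments}
The question treated here and the stretching mechanism come from the observations of Ref.~\cite{Perrut08}. All the experimental and simulation values quoted are from the literature.

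\end{document}
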